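\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\E}{{\mathbf E}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\head}[1]{\begin{center}{\large\bf #1}\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{EXACT RELIABILITY FUNCTION OF GAUSSIAN CHANNEL \\
WITH NOISY FEEDBACK AT ZERO TRANSMISSION RATE}

\begin{quotation}
One of $M=e^{o(n)}$ messages is sent in $n$ uses of a Gaussian channel with
unit noise variance, and the energy spent may never exceed $nA$. The channel
outputs return to the transmitter through a second Gaussian channel with noise
variance $\sigma^2$. We find the best decoding error exponent for all $M$ and
$\sigma$. It equals
$$
\frac{AM}{4(M-1)}\left[1+\frac{M-2}{M+2(M-1)\sigma^{2}}\right].
$$
The first factor is the exponent without feedback, so for large $M$ the
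relative gain is exactly $1/(1+2\sigma^2)$. For small feedback noise this
approaches 100\%, whereas the gains proved by Burnashev and Yamamoto were
23.6\% and, later, 33.3\%. Both the transmission method and the matching
converse give explicit bounds for finite $n$.
\end{quotation}

\vskip 0.5cm

\head{\S\,1. Introduction and main results}

One of the messages $\theta_1,\ldots,\theta_M$, $M\ge2$, has to be transmitted
during time $n$. At moment $t$ the transmitter sends a real number $x_t$. The
receiver gets $y_t$ and the transmitter gets $z_t$, where
\begin{equation}\label{chan}
y_t=x_t+\xi_t,\qquad z_t=y_t+\sigma\eta_t,\qquad t=1,\ldots,n .
\end{equation}
All $\xi_t,\eta_t$ are independent ${\cal N}(0,1)$ random variables, and
$0\le\sigma<\infty$ is given. Thus the feedback is passive. A transmission
method consists of measurable coding functions and a measurable decision rule
$\hat\theta(y_1,\ldots,y_n)$. For the message $\theta_i$ the input is
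$x_t=f_t(i,z_1,\ldots,z_{t-1})$. For every message and every feedback sequence
we require
\begin{equation}\label{constr}
\sum_{t=1}^n x_t^2\le nA ,
\end{equation}
where $A>0$ is given. Requiring (\ref{constr}) only with probability one leads
to the same problem, since the transmitter can fall silent just before a
violation.

Let $P(e|\theta_i)$ be the error probability when $\theta_i$ is sent, and let
$\Pe(M,A,\sigma,n)$ be the infimum of $\max_i P(e|\theta_i)$ over all
transmission methods. In the notation of \cite{BY12}, the object of study is
$$
F(M,A,\sigma)=\limsup_{n\to\infty}\frac1n\ln\frac1{\Pe(M,A,\sigma,n)} .
$$
If $M=M_n\to\infty$ with $\ln M_n=o(n)$, we write $F(\infty,A,\sigma)$. The
same exponent for the channel without feedback is denoted by $E(M,A)$.

The two extreme cases are classical. Shannon \cite{Sh} and Pinsker \cite{Pin}
showed, respectively, that
\begin{equation}\label{classic}
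E(M,A)=\frac{AM}{4(M-1)},\qquad F(M,A,0)=\frac A2 .
\end{equation}
For $M=2$ these values coincide, and feedback does not change the exponent
\cite{SWWZ}.

We recall what is known for $M\ge3$ and $0<\sigma<\infty$. Burnashev and
Yamamoto found, first for the binary symmetric channel \cite{BY08}, that noisy
feedback can increase the exponent. Their method changes the code at one
``switching'' moment. For the channel (\ref{chan}) they obtained
\cite[Theorem 1]{BY12}
\begin{equation}\label{old}
\frac{F(M,A,\sigma)}{E(M,A)}\ge
\begin{cases}
1+\dfrac1{2+\sqrt5}-\dfrac1{2M}+o(1), & \sigma\to0,\\[3mm]
1+\dfrac1{56\sigma^2}+O(\sigma^{-4}), & \sigma\to\infty .
\end{cases}
\end{equation}
In \cite{BY14} they strengthened the small-noise bound to
$F(\infty,A,\sigma)\ge A(1-\sigma^2)/3$. They also announced there, without
proof, that a growing number of switchings gives $A(1+o(\sigma))/2$ as
$\sigma\to0$ \cite[Remark 2]{BY14}. Xiang and Kim \cite[Theorem 2]{XK} adapted
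Pinsker's linear method to noisy feedback and proved
$$
F(M,A,\sigma)\ge\frac A2\left[1+\sigma^2+4\lfloor M/2\rfloor^2\sigma^2+
4\lfloor M/2\rfloor\sigma\sqrt{1+\sigma^2}\right]^{-1}.
$$
This bound approaches $A/2$ when $\sigma M\to0$, but it tends to zero when
$\sigma>0$ is fixed and $M$ grows. They asked which method is optimal. The
exact exponent is described as open in \cite{PD}, where the upper bound quoted
is the noiseless value $A/2$.

In this paper the exponent is determined. Denote
\begin{equation}\label{Fstar}
F^*(M,A,\sigma)=\frac{AM(1+\sigma^2)}{2[M+2(M-1)\sigma^2]}=
\frac{AM}{4(M-1)}\left[1+\frac{M-2}{M+2(M-1)\sigma^2}\right].
\end{equation}

\medskip

{T h e o r e m \,1}. {\it Let $0\le\sigma<\infty$, $M=M_n\ge2$ and
$\ln M=o(n)$. Then
\begin{equation}\label{main}
\frac1n\ln\frac1{\Pe(M,A,\sigma,n)}=F^*(M,A,\sigma)+o(1),\qquad n\to\infty .
\end{equation}
In particular:

{\rm a)} for every fixed $M\ge2$ we have $F(M,A,\sigma)=F^*(M,A,\sigma)$;

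{\rm b)} if $M\to\infty$, then}
\begin{equation}\label{maininf}
F(\infty,A,\sigma)=\frac{A(1+\sigma^2)}{2(1+2\sigma^2)}=
\frac A4\left[1+\frac1{1+2\sigma^2}\right].
\end{equation}

Formula (\ref{Fstar}) joins the two values in (\ref{classic}). For large $M$
it replaces the gain $1/(2+\sqrt5)$ in (\ref{old}) by $1$, and the gain
$1/(56\sigma^2)$ by $1/(2\sigma^2)$, and neither constant can be increased.
Since (\ref{maininf}) equals $A(1-\sigma^2+O(\sigma^4))/2$ for small $\sigma$,
it also confirms the asymptotics announced in \cite{BY14}. The gain of 33.3\%,
obtained there as $\sigma\to0$, is reached already at $\sigma=1$, when the two
channels are equally noisy.

Theorem 1 is derived from the following bounds for finite $n$.

\medskip

{T h e o r e m \,2}. {\it Let $M\ge2$, $0\le\sigma<\infty$ and
$F^*=F^*(M,A,\sigma)$.

{\rm a)} For every integer $L\ge2$ such that $5L^4\ln M\le n$,
\begin{equation}\label{direct}
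\ln\frac1{\Pe(M,A,\sigma,n)}\ge nF^*-\frac{7nA}{2L}-5L^4\ln L\,\ln M .
\end{equation}

{\rm b)} For every $n\ge1$,}
\begin{equation}\label{converse}
\ln\frac1{\Pe(M,A,\sigma,n)}\le\left(\sqrt{nF^*}+\sqrt{2\ln M}\right)^2 .
\end{equation}

For a rate $R>0$, let ${\cal F}(R,A,\sigma)$ and ${\cal E}(R,A)$ be the
reliability functions with and without feedback, i.e.\ the exponents defined
as above with $M=\lceil e^{Rn}\rceil$.

\medskip

{C o r o l l a r y}. {\it For every $0\le\sigma<\infty$,
\begin{equation}\label{cor}
\lim_{R\downarrow0}{\cal F}(R,A,\sigma)=\frac A4\left[1+\frac1{1+2\sigma^2}\right].
\end{equation}
Moreover, ${\cal F}(R,A,\sigma)>{\cal E}(R,A)$ for all sufficiently small
$R>0$.}

\medskip

{\it Remark} 1. Our method has $L^2-1$ switching moments. To come within a
given distance of $F^*$ as $n\to\infty$, one value of $L$ serves for all $M$
and $\sigma$. We do not determine the best exponent of methods with a single
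switching, nor the function ${\cal F}(R,A,\sigma)$ at $R>0$.

{\it Remark} 2. Several ingredients come from earlier work. Correcting the
preceding noise by the next transmission goes back to \cite{SK,Pin}. It was
used with noisy feedback in \cite{XK}, together with a $\chi^2$ estimate of
the noise energy. Almost orthogonal codes were used for $M=e^{o(n)}$ in
\cite{BY12}. A change of the noise distribution that makes the feedback
useless was applied in \cite{KLW} to obtain a converse under the expected
energy constraint. The new points of our method are that only the noise
orthogonal to the codeword is corrected, that the correction is clipped, and
that its energy is charged to the next phase. The new point of the converse is
the coupling (\ref{aux})--(\ref{shift}).

\medskip

We write $(\bs x,\bs y)$ and $\|\bs x\|$ for the Euclidean inner product and
norm. For $0\le r\le1$ denote
\begin{equation}\label{rho}
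\nu=\frac{\sigma^2}{1+\sigma^2},\qquad
\rho(r)=\frac{(1+r)(1+\sigma^2)}{1+r+2\sigma^2}=
\left[1+\nu\,\frac{1-r}{1+r}\right]^{-1}.
\end{equation}
Then
\begin{equation}\label{rhoprop}
F^*(M,A,\sigma)=\frac A2\,\rho\left(\frac1{M-1}\right),\qquad
0<\rho(r)\le1,\qquad \rho(r)\le(1+r)\rho(0)\le\rho(0)+r .
\end{equation}

The transmission method and its decoding are given in \S\,2. Its error
probability is estimated in \S\,3, which proves part a) of Theorem 2. Part b)
is proved in \S\,4, and Theorem 1 and the Corollary in \S\,5.

\head{\S\,2. Transmission/decoding method}

The method is built on a {\it base code}. This is a set of unit vectors
$\bs s_1,\ldots,\bs s_M\in{\mathbb R}^d$, with parameters $r,\delta\in[0,1]$,
such that
\begin{equation}\label{base}
|(\bs s_i,\bs s_j)+r|\le\delta,\qquad |(\bs s_i,\bs s_j)|\ge r,\qquad i\ne j .
\end{equation}
Two examples will be needed: the simplex code, with $d=M-1$, $r=1/(M-1)$,
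$\delta=0$, and an almost orthogonal code, with $r=0$ and small $\delta$.

Let $Q_i\bs y=\bs y-(\bs y,\bs s_i)\bs s_i$ be the component of $\bs y$
orthogonal to $\bs s_i$. Put $c=\sqrt{1-r^2}$, and let $\Pi$ be the projection
on the ball of radius $c$:
$$
\Pi(\bs u)=\bs u\ \ \mbox{if }\|\bs u\|\le c,\qquad
\Pi(\bs u)=c\,\bs u/\|\bs u\|\ \ \mbox{if }\|\bs u\|>c .
$$

Fix an integer $L\ge2$ with $L^2d\le n$. The transmission has $L$ phases. Each
phase has $L$ steps, and each step occupies $d$ moments. Nothing is sent after
moment $L^2d$. In \S\S\,2--3 all signals and noises are measured in units of
$\alpha$, where
\begin{equation}\label{alpha}
\alpha^2=\frac{nA}{L(L+1)} .
\end{equation}
For step $l$ of phase $k$, let
$\bs x_{kl},\bs y_{kl},\bs z_{kl},\bs\xi_{kl},\bs\eta_{kl}\in{\mathbb R}^d$ be
the corresponding blocks in (\ref{chan}), divided by $\alpha$. In these units
the available energy is $L(L+1)$.

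\medskip

{\bf Transmission}. Let $\theta_m$ be the true message. Phase $k$ has an
amplitude $a_k\ge0$, with $a_1=1$, and starts with $\bs v_{k0}=\bs0$. At step
$l=1,\ldots,L$ the transmitter sends
\begin{equation}\label{send}
\bs x_{kl}=a_k\bs s_m-\bs v_{k,l-1}.
\end{equation}
From the feedback it learns
$\bs z_{kl}-\bs x_{kl}=\bs\xi_{kl}+\sigma\bs\eta_{kl}$ and computes the
correction
\begin{equation}\label{corr}
\bs v_{kl}=\Pi\left(\frac{Q_m(\bs z_{kl}-\bs x_{kl})}{1+\sigma^2}\right).
\end{equation}
The last correction $\bs v_{kL}$ of a phase is computed but not sent. The
amplitude of the next phase is defined by
\begin{equation}\label{ampl}
a_{k+1}^2=1-\frac1L\sum_{l=1}^L\|\bs v_{kl}\|^2,\qquad k=1,\ldots,L .
\end{equation}
Since $\|\bs v_{kl}\|\le c$, we always have $r\le a_k\le1$. Since
$\bs v_{kl}\perp\bs s_m$, the total energy satisfies
$$
\sum_{k,l}\|\bs x_{kl}\|^2\le\sum_{k=1}^L L\left(a_k^2+1-a_{k+1}^2\right)=
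L\left(L+a_1^2-a_{L+1}^2\right)\le L(L+1).
$$
So (\ref{constr}) holds for every feedback sequence.

{\it Remark} 3. The following heuristic explains the value $\rho(r)$; it is
not used in the proofs. The argument of $\Pi$ in (\ref{corr}) is the
conditional mean of $Q_m\bs\xi_{kl}$ given the feedback. Subtracting it at the
next step reduces the variance of the accumulated noise by the factor $\nu$ in
every direction orthogonal to $\bs s_m$. For the simplex code, the statistic
$(\bs y,\bs s_m-\bs s_j)$ then has mean proportional to $1+r$ and variance
proportional to $(1+r)^2+\nu(1-r^2)$. The ratio of the squared mean to the
variance is $\rho(r)$. It remains to ensure that atypically large corrections,
which consume energy, do not lower the exponent. This is the purpose of the
clipping, of the rule (\ref{ampl}) and of the decoding below.

\medskip

{\bf Decoding}. The receiver keeps only the phase averages
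$\bar{\bs y}_k=L^{-1}\sum_{l}\bs y_{kl}$. For $\bs y\in{\mathbb R}^d$ and
$r\le a\le1$ define
\begin{equation}\label{H}
H_i(\bs y,a)=[(\bs y,\bs s_i)-a]^2+(1+\sigma^2)(1-a^2)+
\max_{\bs p\perp\bs s_i,\ \|\bs p\|\le c}
\left[2(\bs p,\bs y)-\nu\|\bs p\|^2\right].
\end{equation}
The last term is the elementary function
$\max_{0\le p\le c}(2p\|Q_i\bs y\|-\nu p^2)$. The receiver does not know the
amplitudes, so it minimizes over them. The function $H_i$ is concave in $a$,
because the coefficient of $a^2$ is $-\sigma^2$. Hence
\begin{equation}\label{h}
h_i(\bs y):=\min_{r\le a\le1}H_i(\bs y,a)=\min\{H_i(\bs y,r),H_i(\bs y,1)\}.
\end{equation}
The receiver decides in favor of a message $\theta_i$ with the smallest metric
$$
\Gamma_i=\sum_{k=1}^L h_i(\bar{\bs y}_k),
$$
breaking ties in any fixed way.

\head{\S\,3. Error probability $\Pe$. Proof of Theorem 2\,a)}

The analysis rests on two deterministic inequalities. The first says that the
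metric of the true message is large only if the noise energy
$$
W=\sum_{k,l}\left(\|\bs\xi_{kl}\|^2+\|\bs\eta_{kl}\|^2\right)
$$
is large. The second says that two messages cannot both have small metrics.

\medskip

{L e m m a \,1}. {\it If $\theta_m$ is transmitted, then
$W\ge L\Gamma_m-2L$ for all values of the noise.}

{P r o o f}. Fix a phase $k$ and a vector $\bs p\perp\bs s_m$ with
$\|\bs p\|\le c$. Consider one step and omit the indices $k,l$. Put
$$
\bs u=\frac{Q_m(\bs\xi+\sigma\bs\eta)}{1+\sigma^2},\qquad
\bs w=\frac{Q_m(\sigma\bs\xi-\bs\eta)}{1+\sigma^2}.
$$
Then $\bs v=\Pi(\bs u)$ and
$$
Q_m\bs\xi=\bs u+\sigma\bs w,\qquad
\|Q_m\bs\xi\|^2+\|Q_m\bs\eta\|^2=(1+\sigma^2)\left(\|\bs u\|^2+\|\bs w\|^2\right).
$$
We have $\|\bs u\|^2-\|\bs v\|^2\ge2c\|\bs u-\bs v\|$. Indeed, either
$\bs u=\bs v$, or $\|\bs v\|=c$ and $\|\bs u-\bs v\|=\|\bs u\|-c$. Therefore
$$
(1+\sigma^2)\|\bs u\|^2\ge(1+\sigma^2)\|\bs v\|^2+2(\bs p,\bs u-\bs v).
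$$
Completing the square gives
$$
(1+\sigma^2)\|\bs w\|^2\ge2\sigma(\bs p,\bs w)-\nu\|\bs p\|^2 .
$$
Adding the last two inequalities and restoring the indices, we get
\begin{equation}\label{step}
\|Q_m\bs\xi_{kl}\|^2+\|Q_m\bs\eta_{kl}\|^2\ge(1+\sigma^2)\|\bs v_{kl}\|^2+
2(\bs p,Q_m\bs\xi_{kl}-\bs v_{kl})-\nu\|\bs p\|^2 .
\end{equation}

By (\ref{send}), $Q_m\bs\xi_{kl}=Q_m\bs y_{kl}+\bs v_{k,l-1}$. Hence the
corrections telescope:
$$
\sum_{l=1}^L(Q_m\bs\xi_{kl}-\bs v_{kl})=LQ_m\bar{\bs y}_k-\bs v_{kL}.
$$
Sum (\ref{step}) over $l$, and use (\ref{ampl}) and
$(\bs p,\bs v_{kL})\le c^2\le1$. This gives
\begin{equation}\label{perp}
\sum_{l=1}^L\left(\|Q_m\bs\xi_{kl}\|^2+\|Q_m\bs\eta_{kl}\|^2\right)\ge
L(1+\sigma^2)(1-a_{k+1}^2)+L\left[2(\bs p,\bar{\bs y}_k)-\nu\|\bs p\|^2\right]-2 .
\end{equation}
In the direction of $\bs s_m$ we have
$(\bs\xi_{kl},\bs s_m)=(\bs y_{kl},\bs s_m)-a_k$, and so
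\begin{equation}\label{par}
\sum_{l=1}^L(\bs\xi_{kl},\bs s_m)^2\ge L\left[(\bar{\bs y}_k,\bs s_m)-a_k\right]^2 .
\end{equation}
Now add (\ref{perp}) and (\ref{par}), maximize over $\bs p$ separately for each
$k$, and sum over $k$. By (\ref{H}),
$$
W\ge L\sum_{k=1}^L H_m(\bar{\bs y}_k,a_k)+
L(1+\sigma^2)\sum_{k=1}^L\left(a_k^2-a_{k+1}^2\right)-2L .
$$
The second sum equals $1-a_{L+1}^2\ge0$, and
$H_m(\bar{\bs y}_k,a_k)\ge h_m(\bar{\bs y}_k)$. \qquad$\triangle$

\medskip

{L e m m a \,2}. {\it For all $i\ne j$ and all $\bs y\in{\mathbb R}^d$,}
\begin{equation}\label{pair}
h_i(\bs y)+h_j(\bs y)\ge2\rho(r)-4\delta .
\end{equation}

{P r o o f}. Let $\bs g\in{\mathbb R}^d$ satisfy $\|Q_i\bs g\|\le c$. In
(\ref{H}) take $\bs p=Q_i\bs g$, and bound the first term by means of
$t^2\ge2qt-q^2$ with $q=(\bs g,\bs s_i)$. We get
$H_i(\bs y,a)\ge2(\bs g,\bs y)+D_i(\bs g,a)$, where
$$
D_i(\bs g,a)=(1+\sigma^2)(1-a^2)-2a(\bs g,\bs s_i)-(\bs g,\bs s_i)^2-
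\nu\|Q_i\bs g\|^2 .
$$
If we use $\bs g$ for $i$ and $-\bs g$ for $j$, the terms with $\bs y$ cancel:
\begin{equation}\label{dual}
H_i(\bs y,a)+H_j(\bs y,a')\ge D_i(\bs g,a)+D_j(-\bs g,a'),\qquad
\mbox{if }\ \|Q_i\bs g\|\le c,\ \|Q_j\bs g\|\le c .
\end{equation}
By (\ref{h}) only $a,a'\in\{r,1\}$ need be considered, and by symmetry there
are two cases. Write $\rho=\rho(r)$ and $\varkappa=(\bs s_i,\bs s_j)$. From
(\ref{base}),
\begin{equation}\label{kappa}
|\varkappa+r|\le\delta,\qquad
\|Q_i\bs s_j\|^2=\|Q_j\bs s_i\|^2=1-\varkappa^2\le c^2 .
\end{equation}

C a s e \,1: $a=a'$. Take $\bs g=a\lambda(\bs s_j-\bs s_i)$ with
$\lambda=\rho/(1+r)\le1$. This vector is admissible in (\ref{dual}) by
(\ref{kappa}). We have
$$
\begin{gathered}
D_i(\bs g,a)=D_j(-\bs g,a)=(1+\sigma^2)(1-a^2)+a^2\beta(\varkappa),\\
\beta(t)=2\lambda(1-t)-\lambda^2(1-t)^2-\nu\lambda^2(1-t^2).
\end{gathered}
$$
By (\ref{rho}),
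$$
\beta(-r)=2\rho-\rho^2\left[1+\nu\,\frac{1-r}{1+r}\right]=\rho .
$$
For $|t|\le1$ the derivative
$\beta'(t)=-2\lambda+2\lambda^2[1-(1-\nu)t]$ lies in $[-2,2]$. Hence
$\beta(\varkappa)\ge\rho-2\delta$. Since also $1+\sigma^2\ge\rho$, each term on
the right of (\ref{dual}) is at least $\rho-2\delta$.

C a s e \,2: $a=1$, $a'=r$. Take $\bs g=-\bs s_i$, which is again admissible.
Then $D_i(\bs g,1)=1$. Since $\nu(1-\varkappa^2)\le\sigma^2(1-r^2)$,
$$
D_j(\bs s_i,r)=(1+\sigma^2)(1-r^2)-2r\varkappa-\varkappa^2-\nu(1-\varkappa^2)
\ge1-(r+\varkappa)^2\ge1-\delta^2 .
$$
The right side of (\ref{dual}) is therefore at least
$2-\delta^2\ge2\rho-4\delta$. \qquad$\triangle$

\medskip

{P r o p o s i t i o n \,1}. {\it For the method of \S\,2 and every $m$,}
\begin{equation}\label{prop}
\ln\frac1{P(e|\theta_m)}\ge\frac{nA}2\left[\rho(r)-2\delta-\frac4L\right]-L^2d\ln L .
\end{equation}

{P r o o f}. If an error occurs, then $\Gamma_j\le\Gamma_m$ for some $j\ne m$.
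By Lemma 2,
$$
\Gamma_m\ge\frac{\Gamma_m+\Gamma_j}2\ge L[\rho(r)-2\delta].
$$
Lemma 1 then gives $W\ge L^2T$, where $T=\rho(r)-2\delta-2/L\le1$. The random
variable $\alpha^2W$ has the $\chi^2$ distribution with $2L^2d$ degrees of
freedom. So for $\mu=(L-1)/(2L)$ we have
$\E e^{\mu\alpha^2W}=(1-2\mu)^{-L^2d}=L^{L^2d}$. By Markov's inequality and
(\ref{alpha}),
$$
P(e|\theta_m)\le L^{L^2d}\,e^{-\mu\alpha^2L^2T}=
L^{L^2d}\exp\left\{-\frac{nA}2\cdot\frac{L-1}{L+1}\,T\right\}.
$$
Finally, $T(L-1)/(L+1)\ge T-2/L$ because $T\le1$. \qquad$\triangle$

\medskip

{P r o o f \ o f \ T h e o r e m \,2\,a)}. It remains to choose the base code.

If $M\le L+1$, take the simplex code. Then $r=1/(M-1)$, $\delta=0$ and
$d\le L\le5L^2\ln M$.

If $M>L+1$, take $r=0$, $\delta=1/L$ and
$d=\lceil4L^2\ln M\rceil\le5L^2\ln M$. To see that such a code exists, let all
coordinates of $\bs s_1,\ldots,\bs s_M$ be independent and equal to
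$\pm d^{-1/2}$ with equal probabilities. By Hoeffding's inequality, for
$i\ne j$,
$$
\P\{|(\bs s_i,\bs s_j)|>\delta\}\le2e^{-d\delta^2/2}\le2M^{-2}.
$$
There are fewer than $M^2/2$ pairs, so (\ref{base}) holds with positive
probability. In this case (\ref{rhoprop}) gives
$\rho(0)\ge\rho(1/(M-1))-1/L$.

In both cases $L^2d\le5L^4\ln M\le n$ and
$$
\rho(r)-2\delta-\frac4L\ge\rho\left(\frac1{M-1}\right)-\frac7L .
$$
Thus (\ref{direct}) follows from (\ref{prop}) and (\ref{rhoprop}).
\qquad$\triangle$

\head{\S\,4. Lower bound for $\Pe$. Proof of Theorem 2\,b)}

Consider an arbitrary transmission method satisfying (\ref{constr}). We return
to the original units. Add a moment $N=n+1$, at which the transmitter sends
$x_N=(nA-\sum_{t\le n}x_t^2)^{1/2}$, and let the decision rule ignore $y_N$.
The error probabilities are unchanged, and the energy now equals $nA$ for every
message and every feedback sequence.

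The plan is to shift the noise so that the receiver sees the same output for
two messages $\theta_i,\theta_j$, while the feedback tells the transmitter
nothing about which message is the competitor.

Let $\bs\omega=(\bs\xi,\bs\eta)$ be a standard Gaussian vector in
${\mathbb R}^{2N}$, and write $\omega_t=(\xi_t,\eta_t)$. Call a bounded
measurable map $\bs b=\bs b(\bs\omega)\in{\mathbb R}^{2N}$ {\it predictable} if
its $t$-th pair of coordinates depends only on
$\omega_1,\ldots,\omega_{t-1}$. We use the standard discrete form of Girsanov's
formula.

\medskip

{L e m m a \,3}. {\it If $\bs b$ is predictable and $\Phi\ge0$ is measurable,
then
\begin{equation}\label{girs}
\E\,\Phi(\bs\omega)=\E\left[\Phi(\bs\omega+\bs b)\,
e^{-(\bs b,\bs\omega)-\|\bs b\|^2/2}\right].
\end{equation}
In particular, $\E\exp\{\mu(\bs b,\bs\omega)-\mu^2\|\bs b\|^2/2\}=1$ for every
real $\mu$.}

{P r o o f}. Let $\phi$ be the density of $\bs\omega$. The right side of
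(\ref{girs}) equals $\int(\Phi\phi)(\bs\omega+\bs b(\bs\omega))\,d\bs\omega$.
Integrate successively over $\omega_N,\omega_{N-1},\ldots,\omega_1$. At each
stage the shift of the current variable depends only on the earlier ones, so it
can be dropped. The result is $\int\Phi\phi\,d\bs\omega$. For the last
assertion take $\Phi\equiv1$ and replace $\bs b$ by $-\mu\bs b$.
\qquad$\triangle$

\medskip

{\bf 1. The coupling}. Put
$$
r=\frac1{M-1},\qquad \rho=\rho(r),\qquad \tau=\frac1{1+r+2\sigma^2},\qquad
\varepsilon=\sigma^2\tau .
$$
Then
\begin{equation}\label{ident}
2\varepsilon+(1+r)\tau=1,\qquad \rho=1-(1-r)\varepsilon,\qquad \rho nA=2nF^* .
\end{equation}
Using the same $\bs\omega$ for all $i=1,\ldots,M$, define
$\bs x^i,\bs z^i\in{\mathbb R}^N$ recursively by
\begin{equation}\label{aux}
x_t^i=f_t(i,z_1^i,\ldots,z_{t-1}^i),\qquad
z_t^i=(1-r)\varepsilon x_t^i+\xi_t+\sigma\eta_t .
\end{equation}
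Each $x_t^i$ depends only on $\omega_1,\ldots,\omega_{t-1}$, and
$\|\bs x^i\|^2=nA$. For $i\ne j$ define
\begin{equation}\label{shift}
\begin{gathered}
\bs y^{ij}=\bs y^{ji}=\varepsilon(\bs x^i+\bs x^j)+\bs\xi,\qquad
\bs b^{ij}=(\bs b',\bs b''),\\
\bs b'=\varepsilon\bs x^j-(1-\varepsilon)\bs x^i,\qquad
\bs b''=-\sigma\tau(r\bs x^i+\bs x^j).
\end{gathered}
\end{equation}
The shift $\bs b^{ij}$ is predictable, and
$$
\bs y^{ij}=\bs x^i+(\bs\xi+\bs b'),\qquad
\bs z^i=\bs y^{ij}+\sigma(\bs\eta+\bs b'').
$$
Compare this with (\ref{chan}). By induction on $t$, if $\theta_i$ is
transmitted and the noise takes the value $\bs\omega+\bs b^{ij}$, then the
input, the output and the feedback are $\bs x^i$, $\bs y^{ij}$ and $\bs z^i$.
Apply Lemma 3 with $\Phi$ the indicator of an error for $\theta_i$:
\begin{equation}\label{perr}
P(e|\theta_i)=\E\left[{\mathbf 1}\{\hat\theta(\bs y^{ij})\ne\theta_i\}\,
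e^{-(\bs b^{ij},\bs\omega)-\|\bs b^{ij}\|^2/2}\right].
\end{equation}

\medskip

{\bf 2. The size of the shift}. Since $\sigma^2\tau^2=\varepsilon\tau$,
$$
\|\bs b^{ij}\|^2=nA\left[(1-\varepsilon)^2+\varepsilon^2+\varepsilon\tau(1+r^2)\right]-
2\varepsilon(1-\varepsilon-r\tau)(\bs x^i,\bs x^j).
$$
By (\ref{ident}), $1-\varepsilon-r\tau=\varepsilon+\tau$. At
$(\bs x^i,\bs x^j)=-rnA$ the right side equals
$$
nA\left\{1-2\varepsilon(1-r)+\varepsilon(1-r)[2\varepsilon+(1+r)\tau]\right\}=\rho nA .
$$
Therefore
\begin{equation}\label{norm}
\|\bs b^{ij}\|^2=2nF^*-2\varepsilon(\varepsilon+\tau)
\left[(\bs x^i,\bs x^j)+rnA\right].
\end{equation}

\medskip

{\bf 3. The choice of a pair}. For every $\bs\omega$,
$$
0\le\Big\|\sum_i\bs x^i\Big\|^2=MnA+\sum_{i\ne j}(\bs x^i,\bs x^j).
$$
So $(\bs x^i,\bs x^j)\ge-rnA$ for some $i\ne j$. For this pair the decision
$\hat\theta(\bs y^{ij})=\hat\theta(\bs y^{ji})$ differs from at least one of
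$\theta_i,\theta_j$. Hence the $M(M-1)$ events
$$
G_{ij}=\left\{(\bs x^i,\bs x^j)\ge-rnA,\ \ \hat\theta(\bs y^{ij})\ne\theta_i\right\},
\qquad i\ne j,
$$
cover the whole space. Fix $i,j$ such that $G=G_{ij}$ has $\P(G)\ge M^{-2}$,
and write $S=(\bs b^{ij},\bs\omega)$. This variable is integrable because
$\bs b^{ij}$ is bounded.

By (\ref{norm}), $\|\bs b^{ij}\|^2\le2nF^*$ on $G$. From (\ref{perr}) and
Jensen's inequality we get
\begin{equation}\label{jensen}
P(e|\theta_i)\ge\P(G)\,e^{-nF^*}\,\E\left(e^{-S}\,\big|\,G\right)\ge
M^{-2}\exp\{-nF^*-\E(S|G)\}.
\end{equation}
In the same way, the last assertion of Lemma 3 gives, for every $\mu>0$,
$$
1\ge\P(G)\,\E\left(e^{\mu S-\mu^2nF^*}\,\big|\,G\right)\ge
M^{-2}\exp\{\mu\E(S|G)-\mu^2nF^*\}.
$$
Thus $\E(S|G)\le\mu nF^*+2\mu^{-1}\ln M$. The best $\mu$ yields
$\E(S|G)\le2\sqrt{2nF^*\ln M}$. Substituting this in (\ref{jensen}), we obtain
$$
\ln\frac1{P(e|\theta_i)}\le nF^*+2\sqrt{2nF^*\ln M}+2\ln M ,
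$$
which is (\ref{converse}). \qquad$\triangle$

\medskip

{\it Remark} 4. The error probability averaged over equiprobable messages is at
least $M^{-1}\max_iP(e|\theta_i)$. So (\ref{converse}) holds for it after
$\ln M$ is added on the right. By conditioning, that bound extends to methods
using private or common randomness independent of the message and the noise.
Theorem 1 is therefore valid in these settings too.

\head{\S\,5. Proof of Theorem 1 and Corollary}

Let $\ln M=o(n)$. Since $F^*\le A/2$, inequality (\ref{converse}) gives
$$
\frac1n\ln\frac1{\Pe(M,A,\sigma,n)}\le F^*(M,A,\sigma)+o(1).
$$
For each fixed $L\ge2$ the condition $5L^4\ln M\le n$ holds for large $n$, and
then (\ref{direct}) gives
$$
\frac1n\ln\frac1{\Pe(M,A,\sigma,n)}\ge F^*(M,A,\sigma)-\frac{7A}{2L}-o(1).
$$
As $L$ is arbitrary, (\ref{main}) follows. Part a) is a special case of
(\ref{main}), and part b) follows on letting $M\to\infty$ in (\ref{Fstar}).
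\qquad$\triangle$

\medskip

We turn to the Corollary. Discarding messages does not increase the maximal
error probability. Hence, for $R>0$ and every fixed $M$, we have
${\cal F}(R,A,\sigma)\le F^*(M,A,\sigma)$ and ${\cal E}(R,A)\le E(M,A)$.
Letting $M\to\infty$ gives
$$
{\cal F}(R,A,\sigma)\le F(\infty,A,\sigma),\qquad {\cal E}(R,A)\le\frac A4 .
$$
On the other hand, if $L\ge2$ and $5L^4R<1$, then (\ref{direct}) with
$M=\lceil e^{Rn}\rceil$ gives
$$
{\cal F}(R,A,\sigma)\ge F(\infty,A,\sigma)-\frac{7A}{2L}-5RL^4\ln L .
$$
Let first $R\to0$ and then $L\to\infty$. Together with (\ref{maininf}) this
proves (\ref{cor}). The limit in (\ref{cor}) exceeds $A/4$, which proves the
last assertion of the Corollary. \qquad$\triangle$

\end{document}
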